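# Localization by Gaussian Random Potentials with Logarithmically Decaying Correlations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a quantum particle in $\mathbb R^d$, subject to a magnetic field and a homogeneous Gaussian random potential with continuous realizations. The only assumption on the covariance function is an integral test at infinity, which is passed by any decay $(\log|x|)^{-\gamma}$ with $\gamma>1$. We prove pure-point spectrum, exponential decay of the eigenfunctions, almost-sure dynamical localization and rapid decay of the Fermi projection. These hold at sufficiently negative energies and, for weak disorder, at any negative energy. For non-negative covariance functions they also hold, for weak disorder, in the gaps of the unperturbed spectrum, in particular between Landau levels. For $\gamma=1$ the assertion on the Fermi projection is shown to be false.

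## 1. Introduction

Proofs of Anderson localization rest on the expectation that distant regions of a random medium rarely resonate with each other. Usually this is deduced from independence, or from an approximation by independent random variables. A Gaussian random potential need not offer either. Its correlations may decay very slowly, and its values on one cube may determine it everywhere.

We study the operator
$$H=H_0+\sigma V,\qquad H_0=\tfrac12(\mathrm i\nabla+a)^2+U \tag{1.1}$$
on $L^2(\mathbb R^d)$. Here $a$ and $U$ are non-random, $\sigma>0$, and $V$ is a homogeneous Gaussian field with covariance function $C$. Theorem 2.3 establishes localization when $C$ decays slightly faster than $1/\log|x|$. Theorem 2.4 shows that Theorem 2.3 does not extend to the decay $1/\log|x|$ itself.

The multi-scale analysis of Fröhlich and Spencer [FS] was adapted to correlated lattice potentials by von Dreifus and Klein [DK]. Building on this, Fischer, Leschke and Müller [FLM] proved pure-point spectrum for (1.1) at low energies, and at negative energies for weak disorder. They require $C$ to be non-negative, Hölder continuous and $O(|x|^{-z})$ with $z>4d+3/2$. In addition they need either strong mixing, or a non-negative convolution root of $C$ which decays with an exponent larger than $13d/2+1$. They leave open the exponential decay of the eigenfunctions and localization in spectral gaps.

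Ueki [U] obtained exponential and strong dynamical localization for certain compactly supported covariance functions. The survey [LMW] asks for dynamical localization in the long-range case. For alloy-type potentials with independent couplings, localization between Landau levels is known from [CH, W, GKM]. Logarithmically decaying correlations have been treated in level-set percolation by Muirhead and Severo [MuS, Mu].

Our proof has two main ingredients. The first is a joint estimate for arbitrarily many resonances, which uses only the size of $C$ between the resonant boxes (Lemma 3.6). It replaces independence in a fixed-energy multi-scale analysis. The second replaces spectral averaging. We show that nearly equal finite-volume eigenvalues have nearly equal gradients with respect to the field (Lemma 4.2). The gradients attached to a generalized eigenvalue therefore converge to a non-zero limit as the volume grows. Since $C$ tends to zero, no distant box can share this gradient, and so no distant box is resonant.

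Several ideas are borrowed. The use of the negativity of the potential energy in place of monotonicity goes back to Klopp [K1] and was applied to Gaussian fields in [U]. Gradients of eigenvalues were compared, for a different purpose, in [K2]. Union bounds over embedded trees are familiar from percolation [Sz]. Averaging a fixed-energy estimate over the energy follows [MS, Ch]. The index argument for Theorem 2.4 is that of [ASS, BES, AG, GKS].

Section 2 contains the results. Section 3 is the multi-scale analysis, and Section 4 derives pure-point spectrum and dynamical localization from it. Section 5 completes the proof of the main theorem, and Section 6 treats the borderline decay. Three elementary deterministic estimates are proved in the Appendix.

## 2. Basic Definitions and Main Result

### 2.1. Random Schrödinger Operators

Let $d\ge1$. Distances refer to the maximum norm $|\cdot|$. A *site* is a point of $\mathbb Z^d$. A *box* is a set $\Lambda_L(x)=\{y\in\mathbb R^d:|y-x|<L+\frac12\}$ with a site $x$ and an integer $L\ge0$, and $|\Lambda|$ is its volume. The *cell* of $x$ is $x+[-\frac12,\frac12)^d$, with indicator function $\chi_x$. We write $\|\cdot\|$ for the $L^2$ norm and the operator norm, $\|\cdot\|_p$ for Schatten norms, and
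$$[\psi]_{x,L}=\max\{\|\chi_y\psi\|:\ y\in\mathbb Z^d,\ |y-x|\le L\}.$$
The letter $c$ denotes positive constants which may change from line to line. The symbol $O(r^{-\infty})$ means $O(r^{-p})$ for every $p$.

The vector potential $a$ is continuously differentiable with $\nabla\cdot a=0$, and $U\ge0$ is bounded and measurable. The field $V$ is centred, Gaussian and $\mathbb R^d$-homogeneous, and has continuous realizations. Its covariance function $C(x)=\mathbb E\,V(x)V(0)$ is normalized by $C(0)=1$. The Dirichlet restriction of $H$ to a box is $H_\Lambda$, and $P_E=1_{(-\infty,E]}(H)$ is the Fermi projection. We recall three known facts.

**Proposition 2.1.**

(a) *Almost surely $H$ is essentially self-adjoint on $C_0^\infty(\mathbb R^d)$.*

(b) *For every site $x$, $\ \mathbb E(\operatorname{tr}\chi_xP_E\chi_x)^2\le e^{2E+2\sigma^2}$.*

(c) *Almost surely, for spectrally almost every $E$, the equation $H\psi=E\psi$ has a non-zero solution $\psi\in H^2_{\rm loc}$ such that $\|\chi_x\psi\|$ is polynomially bounded.*

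Part (a) is [FLM, Prop. 2.3]. Part (b) follows from $P_E\le e^{E-H}$, Jensen's inequality and the Feynman–Kac–Itô formula for the kernel of $e^{-tH}$, which is valid for Gaussian potentials [BLM]. Part (c) is the generalized eigenfunction expansion [KKS], whose trace hypothesis follows from (b), combined with elliptic regularity.

### 2.2. Gaussian Random Potentials and Main Result

Put $\overline C(r)=\sup_{|x|\ge r}|C(x)|$. We use two properties of the covariance function.

**(L)** $\displaystyle\int_1^\infty \sqrt{\overline C\big(e^{p^2}\big)}\;dp<\infty$.

**(P)** $C\ge0$.

Property (L) holds if, for some $\varepsilon>0$, $\overline C(r)=O\big((\log r)^{-1}(\log\log r)^{-2-\varepsilon}\big)$. Examples are $C(x)=(\log(e+x\cdot x))^{-\gamma}$ with $\gamma>1$, and the planar random wave $C(x)=J_0(\sqrt{x\cdot x})$. The latter changes sign and has a singular spectral measure.

**Definition 2.2.** $H$ is *localized* in a closed interval if there is a non-random $m>0$ such that every compact subinterval $I$ has the following properties.

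(i) Almost surely the spectrum in $I$ is only pure point, and every eigenfunction with eigenvalue in $I$ obeys $\|\chi_x\psi\|\le e^{-m|x|}$ for all large $|x|$.

(ii) Almost surely, for every site $y$ and all large $|x|$,
$$\sup_{f\ \text{Borel},\ |f|\le1}\|\chi_xf(H)1_I(H)\chi_y\|_1\le e^{-m(\log|x|)^2}.$$
In particular, $\sup_t\big\||x|^pe^{-\mathrm itH}1_I(H)\chi_y\big\|<\infty$ for every $p>0$.

(iii) For every $p$ there is $c_p$ such that $\mathbb E\|\chi_xP_E\chi_y\|\le c_p(1+|x-y|)^{-p}$ for all $E\in I$ and all sites $x,y$.

**Theorem 2.3 (Main result).** *Assume* (L).

(a) *For every $\sigma>0$ there is $E_0<0$ such that $H$ is localized in $(-\infty,E_0]$.*

(b) *For every $E_0<0$ there is $\sigma_0>0$ such that $H$ is localized in $(-\infty,E_0]$ for all $\sigma\in(0,\sigma_0]$.*

(c) *Assume also* (P). *For every compact interval $I$ in the resolvent set of $H_0$ there is $\sigma_0>0$ such that $H$ is localized in $I$ for all $\sigma\in(0,\sigma_0]$.*

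*In* (b) *and* (c) *the constants $m$ and $c_p$ do not depend on $\sigma\in(0,\sigma_0]$.*

**Theorem 2.4 (Borderline decay).** *Let $d=2$ and $U=0$, and let $a$ generate a constant magnetic field $B>0$, so that $\operatorname{spec}H_0=\{B/2,3B/2,\dots\}$. There is a smooth covariance function with*
$$0\le C(x)\le 2/\log|x|\qquad(|x|>1)$$
*with the following property. For no $\sigma_0>0$ does the estimate* (iii) *hold uniformly in $\sigma\in(0,\sigma_0]$ and $E\in[-3,-1]\cup\{B\}$.*

**Remarks 2.5.**

1. The hypotheses of [FLM] imply continuity of the realizations, (L) and (P). Thus Theorem 2.3 contains their main theorem. It also answers their questions on exponential decay and, for weak disorder, on Landau gaps and periodic gaps.
2. The conclusions of Theorem 2.3 hold for all covariance functions with $|C(x)|=O((\log|x|)^{-\gamma})$ if and only if $\gamma>1$. What is disproved at $\gamma=1$ is the uniform estimate (iii). We do not know whether (i) holds for every $C$ tending to zero.
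3. We do not know whether (P) is needed in (c). Assertion (ii) is an almost-sure statement. We do not claim its analogue in expectation, which [U] has for compactly supported $C$.

### 2.3. Controlling Large Fluctuations

For compactly supported finite signed measures put $V(\nu)=\int V\,d\nu$ and
$$\langle\nu,\nu'\rangle_C=\mathbb E\,V(\nu)V(\nu')=\iint C(x-y)\,\nu(dx)\,\nu'(dy),$$
with associated seminorm $\|\nu\|_C$. Densities are identified with measures. Clearly $\|\nu\|_C$ is at most the total variation of $\nu$. If $\nu,\nu'$ have total variation at most one and their supports are at least $r$ apart, then $|\langle\nu,\nu'\rangle_C|\le\overline C(r)$.

We use three classical facts [Li].

**(G1) Concentration.** Let $Y$ be the supremum of an almost surely bounded, separable, centred Gaussian family with variances at most $s^2$. Then $\mathbb E e^{t(Y-\mathbb EY)}\le e^{t^2s^2/2}$. Hence $\mathbb P(Y\ge\mathbb EY+t)\le e^{-t^2/(2s^2)}$ for $t\ge0$. Also, the mean of the maximum of $n$ such suprema exceeds the largest of their means by at most $s\sqrt{2\log n}$.

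**(G2) Sudakov's inequality.** Such a family has an $\varepsilon$-net in $L^2(\mathbb P)$ with at most $\exp\{(c\,\mathbb EY/\varepsilon)^2\}$ elements.

**(G3) Cameron–Martin formula.** If $u$ has Cameron–Martin norm $s$, then the law of $V\pm u$ has density $e^{\pm\xi-s^2/2}$ with respect to that of $V$. Here $\xi$ is centred Gaussian with variance $s^2$. For $u=C*\nu$ one has $s=\|\nu\|_C$.

With $M=\mathbb E\sup_{\Lambda_0(0)}|V|$, fact (G1) gives
$$\mathbb E\sup_\Lambda|V|\le M+\sqrt{2\log|\Lambda|}. \tag{2.1}$$

For a box $\Lambda$ and an integer $N\ge2$, let $Z(\Lambda,N)$ be the supremum of $V(\nu)$ over all signed measures $\nu$ on $\Lambda$ which have total variation at most one, are carried by at most $N$ cells, and obey $\|\nu\|_C\le1/N$.

**Lemma 2.6.**

(a) $\sup_\Lambda|V|\le N\,Z(\Lambda,N)$.

(b) *There is $A=A(C)$ such that $\mathbb EZ(\Lambda,N)\le A$ whenever $N\ge\log|\Lambda|$.*

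(c) *Under* (P), *every positive measure $\rho$ of mass at least $\frac12$ which is carried by $N$ cells obeys $\|\rho\|_C^2\ge c/N$.*

*Proof.* For (a), take $\nu=\pm\delta_y/N$.

For (b), use (G2) to choose in each cell an $\varepsilon$-net of at most $N$ points for the pseudometric $\|\delta_x-\delta_y\|_C$, with $\varepsilon=cM/\sqrt{\log N}$. Let $\pi$ map each point to a nearest net point of its cell. Fix a union $S$ of at most $N$ cells. By (G1),
$$\mathbb E\sup_S|V-V\circ\pi|\le2M+\varepsilon\sqrt{2\log N}\le cM.$$
Let $\widehat V$ be the conditional expectation of $V$ given its values at the at most $N^2$ net points of $S$. Then $V-\widehat V$ equals $V-V\circ\pi$ minus its conditional expectation, so $\mathbb E\sup_S|V-\widehat V|\le2cM$.

Moreover, $\widehat V(\nu)$ is a linear combination of at most $N^2$ fixed independent standard normal variables. Its coefficient vector has Euclidean length at most $\|\nu\|_C\le1/N$. Hence the supremum of $V(\nu)$ over the allowed measures carried by $S$ has mean at most $2cM+1$. There are at most $|\Lambda|^N$ sets $S$. By (G1), maximizing over them adds at most $N^{-1}\sqrt{2N\log|\Lambda|}\le\sqrt2$.

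For (c), cut each cell into a fixed number of cubes $Q$ such that $C(x-y)\ge\frac12$ for $x,y\in Q$. Then $\|\rho\|_C^2\ge\frac12\sum_Q\rho(Q)^2$, and the Schwarz inequality applies. ∎

From now on $K=A+4$.

## 3. Multi-Scale Analysis

### 3.1. Regular Sites

Assume (L). Fix $\sigma_1>0$ and an energy range $J$ of one of two kinds.

- **Case A:** $J=(-\infty,-e_0]$ with $e_0>0$. Put $\delta(E)=|E|$.
- **Case B:** (P) holds and $J$ is a compact interval in the resolvent set of $H_0$. Put $\delta(E)=\operatorname{dist}(E,\operatorname{spec}H_0)$.

Constants in this section may depend on $d,C,H_0,J,\sigma_1$, but not on $E\in J$ or $\sigma\le\sigma_1$.

**Definition 3.1.** A site $x$ is *$(\mu,L,E)$-regular* if every $\psi\in H^2_{\rm loc}$ satisfies
$$\|\chi_x\psi\|\le e^{-\mu L}[\psi]_{x,L}+e^{\sqrt L}\,[(H-E)\psi]_{x,L}.$$

This condition is closed in $(E,V)$, hence measurable. Suppose that all sites within distance $(n-1)\ell$ of $x$ are $(\mu,\ell,E)$-regular and that $e^{-\mu\ell}\le\frac12$. Then iteration gives
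$$\|\chi_x\psi\|\le e^{-\mu n\ell}[\psi]_{x,n\ell}+2e^{\sqrt\ell}\,[(H-E)\psi]_{x,n\ell}. \tag{3.1}$$

**Theorem 3.2.** *There are $\mu>0$ and $\kappa\ge4K$ such that*
$$\mathbb P\big(x\text{ is not }(\mu,L,E)\text{-regular}\big)=O(L^{-\infty}),$$
*uniformly in $x$ and in all pairs $(E,\sigma)$ with $E\in J$, $0<\sigma\le\sigma_1$ and $\delta(E)\ge\kappa\sigma$.*

We call such pairs *admissible*. The constant $\mu$ is that of Lemma A.2.

### 3.2. Length Scales and Defects

Put
$$\alpha=4(d+1)(d+8),\qquad L_k=2^{\alpha^k},\qquad N_k=L_{k-1}^{d+1},\qquad w_k=N_k^2.$$
Note that $N_k^{d+8}=L_k^{1/4}$.

Let $\beta_k=(\alpha^k\overline C(L_k))^{1/2}$. The integral in (L) over $[\sqrt{\log L_{k-1}},\sqrt{\log L_k}]$ is at least $c\beta_k$. Hence $\sum\beta_k<\infty$, and in particular
$$\overline C(r)\log r\to0\qquad(r\to\infty). \tag{3.2}$$
The numbers $\tilde\beta_k=\sum_{i\ge0}2^{-|k-i|}(\beta_i+2^{-i})$ are summable, dominate $\beta_k$, and have consecutive ratios in $[\frac12,2]$. Let $m_k$ be the least element of $2^{\mathbb Z}$ with $m_k\ge\alpha^k/\tilde\beta_k$. Then $b_k=m_k/m_{k-1}$ is an integer between $2$ and $4\alpha$. Moreover $\alpha^k/m_k\le\tilde\beta_k$ and $m_k\overline C(L_k)\le2\beta_k$. For large $k_0$ we therefore have
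$$\sum_{k\ge k_0}4\alpha\,m_{k+1}\overline C(L_k)\le\frac1{16},\qquad \sum_{k\ge k_0}\frac{5\alpha d\log L_k}{m_k}\le\frac12,\qquad w_k\ge m_k\quad(k\ge k_0). \tag{3.3}$$
We take $k_0$ so large that the finitely many further largeness conditions below also hold. None of them involves $\kappa$. Then we set $\kappa=2KN_{k_0}$ and fix an admissible pair $(E,\sigma)$.

Let $j\ge k_0$ and let $z$ be a site. Write
$$\Lambda=\Lambda_{L_j}(z),\qquad N=N_j,\qquad w=w_j,\qquad\Gamma=e^{N^6}.$$
By (G2) and (2.1), the probability measures on $\Lambda$ have a $1/(8w)$-net $\mathcal N$ for $\|\cdot\|_C$ with
$$\log\#\mathcal N\le cN^4\log|\Lambda|\le N^5.$$
We fix such a non-random net.

Let $T$ be the operator $H-E$ in $L^2(\Lambda)$ with domain $H^2_0(\Lambda)$. It is closed and symmetric, and its domain is compactly embedded. Its singular values, the eigenvalues of $|T|$, therefore form a discrete sequence. Let $\Pi_\varepsilon=1_{[0,\varepsilon]}(|T|)$.

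**Definition 3.3.** There is a *$j$-defect at $z$* if one of the following holds.

**(D1)** $Z(\Lambda,N)\ge K$.

**(D2)** $Z(\Lambda,N)<K$, and there are $\varepsilon\in\{\Gamma^{-i}:2\le i\le N^{d+2}\}$ and $\nu\in\mathcal N$ with two properties:

- $T$ has a singular value in $[0,\varepsilon]$ and none in $(\varepsilon,\Gamma\varepsilon]$;
- the function $h=8w\,C*\nu$ obeys $\langle\phi,h\phi\rangle\ge\|\phi\|^2$ for all $\phi\in\operatorname{Ran}\Pi_\varepsilon$.

We call $\Lambda$ the *box* and $w$ the *weight* of the defect.

**Definition 3.4.** For $k\ge k_0$, a site $x$ is *$k$-flawed* if one of the following holds.

(a) There is a $j$-defect at a site within distance $2L_k$ of $x$, with $k_0\le j\le k$ and $w_j\ge m_k$.

(b) $k>k_0$, and within distance $L_k$ of $x$ there are $b_k$ sites which are $(k-1)$-flawed and have mutual distances larger than $10L_{k-1}$.

### 3.3. Estimates on Multiple Length Scales

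Put $\mu_{k_0}=3\mu$ and $\mu_k=\mu_{k-1}(1-L_k^{-1/2})$, so that $\mu_k\ge2\mu$.

**Lemma 3.5 (Deterministic Part).** *A site $x$ which is not $k$-flawed is $(\mu_k,L_k,E)$-regular.*

*Proof.* Write $L=L_k$, $N=N_k$, $w=w_k$ and $\Lambda=\Lambda_L(x)$. There is no $k$-defect at $x$. Hence $Z(\Lambda,N)<K$ and $\sup_\Lambda|V|\le KN$. For $\psi\in H^2_{\rm loc}$ put $F=[(H-E)\psi]_{x,L}$.

If $k=k_0$, then $W=\sigma V1_\Lambda$ obeys $|W|\le\delta(E)/2$. Take a smooth cut-off $\zeta$ which equals one on $\Lambda_{L-2}(x)$ and is supported in $\Lambda_{L-1}(x)$. Then
$$\zeta\psi=(H_0+W-E)^{-1}\big(\zeta(H-E)\psi+[H,\zeta]\psi\big).$$
Lemmas A.1 and A.2 give $\|\chi_x\psi\|\le L^c\big(e^{-4\mu(L-1)}[\psi]_{x,L}+F\big)$, which suffices.

Now let $k>k_0$ and $\ell=L_{k-1}$. Let $S$ be the set of $(k-1)$-flawed sites in $\Lambda$. It is covered by fewer than $4\alpha$ balls of radius $10\ell$, so $\#S\le N$. By induction, all other sites of $\Lambda$ are $(\mu_{k-1},\ell,E)$-regular.

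*Step 1: approximate eigenfunctions live on $S$.* Let $\mathcal Q$ be the set of normalized $\phi\in H_0^2(\Lambda)$ with $\|T\phi\|\le e^{-\ell}$. For $\phi\in\mathcal Q$ and $y\notin S$ we have
$$\|\chi_y\phi\|\le e^{-2\mu\ell}+e^{\sqrt\ell-\ell}.$$
So $|\phi|^2$ has mass at most $N^{-2}$ outside the cells of $S$. Also $\langle\phi,H_0\phi\rangle\le cN$. By Lemma A.3, $T$ has at most $cN^{1+d/2}<N^{d+1}$ singular values in $[0,e^{-\ell}]$.

*Step 2: they have a common direction of monotonicity.* Suppose $\mathcal Q\ne\emptyset$. Let $\mathcal K$ be the convex hull of $\{|\phi|^2:\phi\in\mathcal Q\}$. Let $\rho\in\mathcal K$, and let $\rho'$ be its restriction to the cells of $S$. We claim that $\|\rho'\|_C>1/N$.

In Case B this follows from Lemma 2.6(c). In Case A, $H_0\ge0$ gives
$$\sigma V(\rho)\le E+e^{-\ell}\le-\kappa\sigma/2.$$
Thus $V(-\rho')\ge2K-K/N\ge K>Z(\Lambda,N)$, and the claim follows from the definition of $Z$.

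Consequently $\|\rho\|_C\ge1/(2N)$ on $\mathcal K$. Let $\bar\rho$ be the element of least norm in the closure of $\mathcal K$, taken in the Hilbert space defined by $\langle\cdot,\cdot\rangle_C$. Then $\langle\rho,\bar\rho\rangle_C\ge\|\bar\rho\|_C^2\ge1/(4w)$ for all $\rho\in\mathcal K$. Choose $\nu\in\mathcal N$ within $1/(8w)$ of $\bar\rho$. Then $\langle\rho,\nu\rangle_C\ge1/(8w)$ on $\mathcal K$. In other words, $\langle\phi,h\phi\rangle\ge1$ on $\mathcal Q$ for $h=8w\,C*\nu$.

*Step 3: non-resonance.* Let $\Gamma=e^{N^6}$. By Step 1, one of the intervals $(\Gamma^{-i},\Gamma^{1-i}]$ with $2\le i\le N^{d+2}$ contains no singular value. If $T$ had a singular value not exceeding $\Gamma^{-N^{d+2}}=e^{-L^{1/4}}$, then (D2) would hold by Step 2. Hence
$$\|\phi\|\le e^{L^{1/4}}\|(H-E)\phi\|\qquad\text{for all }\phi\in H^2_0(\Lambda). \tag{3.4}$$

*Step 4: a weak estimate at every interior site.* Let $R=\lceil L^{1/3}\rceil$ and $t=\lfloor R/(20\alpha)\rfloor$, and let $y$ be a site with $|y-x|\le L-R$. The distances from $y$ to the sites of $S$ lie in fewer than $4\alpha$ intervals of length $20\ell$. So there is an integer $s$ such that $[s-t,s+t]\subset[0,R]$ contains none of these distances. By (3.1), every site $z$ with $\big||z-y|-s\big|\le1$ satisfies
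$$\|\chi_z\psi\|\le e^{-\mu t}[\psi]_{y,R}+2e^{\sqrt\ell}F.$$
Apply (3.4) to $\zeta\psi$, where $\zeta$ equals one on $\Lambda_{s-1}(y)$ and is supported in $\Lambda_s(y)$. With Lemma A.1 we get
$$\|\chi_y\psi\|\le L^ce^{L^{1/4}}\big(e^{-\mu t}[\psi]_{y,R}+e^{\sqrt\ell}F\big)\le\tfrac12[\psi]_{y,R}+e^{2L^{1/4}}F. \tag{3.5}$$

*Step 5: conclusion.* Let $r\in\{0,\ell,\dots,L-\ell\}$, and suppose that $S$ has no site $y$ with $r-R<|y-x|\le r$. This excludes at most $cR/\ell$ values of $r$.

Consider a site $y$ at which the maximum $[\psi]_{x,r}$ is attained. Either $y\notin S$, and then $y$ is regular. Or $|y-x|\le r-R$, and then (3.5) gives $[\psi]_{x,r}\le2e^{2L^{1/4}}F$. In both cases
$$[\psi]_{x,r}\le e^{-\mu_{k-1}\ell}[\psi]_{x,r+\ell}+2e^{2L^{1/4}}F.$$
For the excluded $r$ we use $[\psi]_{x,r}\le[\psi]_{x,r+\ell}$. Altogether,
$$\|\chi_x\psi\|\le e^{-\mu_{k-1}(L-cR)}[\psi]_{x,L}+4e^{2L^{1/4}}F.$$
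Since $cR\le\sqrt L$, the site $x$ is $(\mu_k,L,E)$-regular. ∎

The next lemma takes the place of independence.

**Lemma 3.6.** *Prescribe the types and positions of $n$ defects, with boxes $\Lambda^{(i)}$ and weights $w^{(i)}$. Suppose that*
$$\sum_{i'\ne i}w^{(i')}\,\overline C\big(\operatorname{dist}(\Lambda^{(i)},\Lambda^{(i')})\big)\le\frac1{16}\qquad\text{for every }i. \tag{3.6}$$
*Then all these defects occur with probability at most $e^{-\mathsf w}$, where $\mathsf w=\sum_iw^{(i)}$.*

*Proof.* It suffices to prove the bound $e^{-4\mathsf w}$ when all defects are of kind (D1), and when all are of kind (D2). Indeed, (3.6) passes to subfamilies, and in each of the $2^n$ assignments of kinds one kind carries at least half of the weight. This gives $2^ne^{-2\mathsf w}\le e^{-\mathsf w}$.

*Kind (D1).* The variable $Y=\sum_iw^{(i)}Z(\Lambda^{(i)},N^{(i)})$ is the supremum of the Gaussian variables $V(\sum_iw^{(i)}\nu_i)$, where each $\nu_i$ has total variation at most one and $\|\nu_i\|_C^2\le1/w^{(i)}$. By (3.6), their variances are at most $2\mathsf w$. By Lemma 2.6(b), $\mathbb EY\le A\mathsf w$. So (G1) gives $\mathbb P(Y\ge K\mathsf w)\le e^{-4\mathsf w}$.

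*Kind (D2).* Fix the parameters $\varepsilon_i$ and $\nu_i$, and with them the functions $h_i$. Let $\mathcal R$ be the set of realizations for which all the defects occur with these parameters. We may assume $\mathcal R\neq\emptyset$. Since $\|(H_0-E)\phi\|\ge\delta(E)\|\phi\|$, the existence of a singular value at most $\varepsilon_i$ forces $\sigma KN^{(i)}\ge\delta(E)/2$. Hence
$$1/\sigma\le w^{(i)}\qquad\text{for all }i. \tag{3.7}$$

For $\mathbf t=(t_i)$ with $t_i\in16\varepsilon_i\mathbb Z$ and $|t_i|\le16\varepsilon_i\Gamma_i^{1/2}$, put $u_{\mathbf t}=\sigma^{-1}\sum_it_ih_i$. We claim that the sets $\mathcal R+u_{\mathbf t}$ are pairwise disjoint.

Otherwise there are $V\in\mathcal R$ and $\mathbf t\ne0$ with $V+u_{\mathbf t}\in\mathcal R$, where now $t_i\in16\varepsilon_i\mathbb Z$ and $|t_i|\le32\varepsilon_i\Gamma_i^{1/2}$. Choose $i$ with $|t_i|$ maximal, and drop this index from the notation. Then $|t|\ge16\varepsilon$. By (3.6), on $\Lambda$ the perturbation $W=\sigma u_{\mathbf t}$ has the form
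$$W=t(h+g),\qquad|g|\le\tfrac12.$$
In particular $|W|\le9w|t|$ on $\Lambda$.

Let $T$ and $\Pi=\Pi_\varepsilon$ refer to $V$. Since $V+u_{\mathbf t}\in\mathcal R$, there is a normalized $\phi$ with $\|(T+W)\phi\|\le\varepsilon$. Then $\|T\phi\|\le10w|t|$, and the gap in the singular values gives
$$\|(1-\Pi)\phi\|\le\frac{10w|t|}{\Gamma\varepsilon}\le320\,w\,\Gamma^{-1/2}.$$
By the symmetry of $T$ we have $|\langle\Pi\phi,T\phi\rangle|\le\|T\Pi\phi\|\le\varepsilon$. Therefore
$$\varepsilon\ge|\langle\Pi\phi,(T+W)\phi\rangle|\ge\tfrac12|t|\,\|\Pi\phi\|^2-9w|t|\,\|(1-\Pi)\phi\|-\varepsilon\ge\tfrac14|t|-\varepsilon\ge3\varepsilon.$$
This contradiction proves the claim.

By (3.7) and $\varepsilon_i\le\Gamma_i^{-2}$, we have $u_{\mathbf t}=C*\sum_ic_i\nu_i$ with $|c_i|\le1$. By (3.6), its squared Cameron–Martin norm is at most $2n$. So (G3) and $\cosh\ge1$ give
$$\mathbb P(\mathcal R+u_{\mathbf t})+\mathbb P(\mathcal R-u_{\mathbf t})\ge2e^{-n}\,\mathbb P(\mathcal R).$$
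Summing over $\mathbf t$ yields $\mathbb P(\mathcal R)\le\prod_ie\,\Gamma_i^{-1/2}$. After summing over the parameters, each defect contributes a factor of at most $N^{d+2}e^{N^5+1-N^6/2}\le e^{-4w}$. ∎

**Lemma 3.7 (Probabilistic Part).** *A given site is $k_*$-flawed with probability at most $e^{-m_{k_*}/2}$.*

*Proof.* Attach a tree to a $k_*$-flawed site, which is its root and has level $k_*$. A vertex of level $k$ is a $k$-flawed site. If it satisfies Definition 3.4(a), make it a leaf and label it by one such defect. Otherwise give it $b_k$ children as in Definition 3.4(b).

The tree has three properties.

- The numbers $m_{k'}$, taken at the levels $k'$ of the leaves descending from a vertex of level $k$, add up to $m_k$. In particular, the total weight of the defects is at least $m_{k_*}$.
- A leaf of level $k<k_*$ carries a defect of weight less than $m_{k+1}\le4\alpha m_k$. Otherwise its parent would satisfy Definition 3.4(a).
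- The boxes of all defects descending from a vertex of level $k$ lie within distance $4L_k$ of that vertex. So boxes descending from different children of a vertex of level $k+1$ are at least $L_k$ apart.

Fix a leaf. The leaves whose last common ancestor with it has level $k+1$ have total weight at most $4\alpha m_{k+1}$. Thus (3.3) implies (3.6). By Lemma 3.6, each labelled tree with these properties occurs with probability at most $e^{-m_{k_*}}$.

There are at most $m_{k_*}/m_k$ vertices of level $k$. For each of them, the label or the children can be chosen in at most
$$(k+1)(4L_k+1)^d+(2L_k+1)^{4\alpha d}\le L_k^{5\alpha d}$$
ways. By (3.3), there are at most $e^{m_{k_*}/2}$ labelled trees. ∎

*Proof of Theorem 3.2.* Let $L_{k+1}\le L<L_{k+2}$ with $k$ large. If no site of $\Lambda_L(x)$ is $k$-flawed, then $x$ is $(\mu,L,E)$-regular by Lemma 3.5 and (3.1). The opposite event has probability at most $(2L+1)^de^{-m_k/2}$. This is $O(L^{-\infty})$, because $m_k/\log L_{k+2}\to\infty$. ∎

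## 4. Pure-Point Spectrum

Let $I$ and $I'$ be compact intervals with $I$ in the interior of $I'$. Fix $\sigma$ such that $(E,\sigma)$ is admissible for all $E\in I'$. In this section constants may depend on $\sigma$.

**Theorem 4.1.** *Properties* (i) *and* (ii) *of Definition 2.2 hold in $I$, with $m=\mu/16$.*

Put $q=14d+17$ and $\theta=1/(5d)$. We use three terms.

- An *$L$-box* is a box $\Lambda_\ell(x)\subset\Lambda_L(0)$ with $\ell\ge L^\theta$.
- It is *$(L,E)$-resonant* if $\operatorname{dist}(E,\operatorname{spec}H_{\Lambda_\ell(x)})\le L^{-q}$.
- A *state* of a box $\Lambda$ is a pair $(\lambda,\rho)$, where $\lambda\in I'$ is an eigenvalue of $H_\Lambda$ and $\rho=|\phi|^2$ for a corresponding normalized eigenfunction.

**Lemma 4.2.** *Almost surely the following holds for all large $L$.*

(a) *Every state of an $L$-box $\Lambda$ obeys $\|\rho\|_C\ge1/|\Lambda|$.*

(b) *If states of two distinct $L$-boxes satisfy $|\lambda-\lambda'|\le L^{1-q}$, then $\|\rho-\rho'\|_C\le L^{-d-2}$.*

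*Proof.* (a) In Case B, use Lemma 2.6(c). In Case A we have $V(-\rho)\ge|\lambda|/\sigma\ge K$. By Lemma 2.6(b) and (G1), $\mathbb P(Z(\Lambda,|\Lambda|)\ge K)\le e^{-8|\Lambda|^2}$. The Borel–Cantelli lemma and the definition of $Z$ give the claim.

(b) Consider the direct sum of the operators $H_\Lambda$ over all $L$-boxes. Let $\Sigma_n(V)$ be the sum of its $n$ lowest eigenvalues. This is the minimum, over orthonormal $n$-tuples, of the sum of the expectation values. Hence $\Sigma_n$ is concave in $V$, and Lipschitz with constant $n\sigma$ for the supremum norm on $\Lambda_L(0)$.

Let $V'$ be an independent copy of $V$, with expectation $\mathbb E'$. Put $u=L^{-7d-8}$, so that $u^2=L^{1-q}$, and define
$$D_n=\Sigma_n(V)-\mathbb E'\,\Sigma_n(V+uV')\ge0.$$
Since $V+uV'$ has the law of $\sqrt{1+u^2}\,V$, we get
$$\mathbb ED_n\le\tfrac12u^2n\sigma\,\mathbb E\sup_{\Lambda_L(0)}|V|.$$
By the Markov inequality and the Borel–Cantelli lemma, almost surely for large $L$,
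$$D_n\le u^2L^{6d+5}\qquad\text{for all }n\le L^{3d+1}. \tag{4.1}$$
Also $\sup_{\Lambda_L(0)}|V|\le L$ for large $L$. There are at most $cL^{d+1}$ boxes, so by Lemma A.3 the direct sum has at most $L^{3d+1}$ eigenvalues not exceeding $\max I'$.

Include the two given eigenfunctions in an ordered orthonormal eigenbasis, at positions $n<n'$. Let $W$ be a continuous function. Bound $\Sigma_n(V+W)$ from above using the first $n$ basis vectors. Bound $\Sigma_n(V-W)$ using the same vectors, but with the $n$-th replaced by the $n'$-th. Add the two bounds, and repeat with $-W$ in place of $W$. This gives
$$2\Sigma_n(V)-\Sigma_n(V+W)-\Sigma_n(V-W)\ge\sigma\Big|\int W\,(\rho-\rho')\Big|-|\lambda-\lambda'|.$$
Take $W=uV'$ and average over $V'$:
$$2D_n\ge\sqrt{2/\pi}\;\sigma u\,\|\rho-\rho'\|_C-u^2.$$
By (4.1), $\|\rho-\rho'\|_C\le cL^{-d-3}$. ∎

**Lemma 4.3.** *Almost surely the following holds for all large $L$ and all $E\in I$. If an $L$-box $\Lambda=\Lambda_\ell(x)$ is not $(L,E)$-resonant, then every solution of $H\psi=E\psi$ obeys*
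$$\|\chi_x\psi\|\le e^{-\mu\ell/5}[\psi]_{x,\ell}.$$

*Proof.* Put $\eta=L^{-q}/2$. Consider the set of $E'\in I'$ for which $x$ is not $(\mu,\ell-2,E')$-regular. By Theorem 3.2 and Fubini's theorem, its mean Lebesgue measure is $O(L^{-\infty})$. So almost surely, for large $L$, its measure is at most $\eta/16$ for every $L$-box.

Let $\chi_\partial$ be the indicator function of $\Lambda\setminus\Lambda_{\ell-2}(x)$. The function
$$\Phi(z)=\eta\,\chi_x(H_\Lambda-E-\eta z)^{-1}\chi_\partial$$
is analytic and bounded by one in the unit disc. By Definition 3.1, $\|\Phi(z)\|\le\varepsilon:=e^{-\mu(\ell-2)}$ on at least half of the interval $[-\frac1{16},\frac1{16}]$.

Fix a matrix element of $\Phi$ between unit vectors, with the phase chosen to make it non-negative at $0$. Let $p$ be the real part of its Taylor polynomial of degree $n=\lfloor\log_{16}(1/\varepsilon)\rfloor$. On the same half of the interval, $|p|\le\varepsilon+2\cdot16^{-n-1}\le3\varepsilon$. By the Remez inequality [BE], a real polynomial of degree at most $n$ which is bounded by one on half of an interval is bounded by $8^n$ on the whole interval. Hence $\|\Phi(0)\|\le3\varepsilon^{1/4}$.

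Let $\zeta$ equal one on $\Lambda_{\ell-2}(x)$ and be supported in $\Lambda_{\ell-1}(x)$. Then $\chi_x\psi=\eta^{-1}\Phi(0)[H,\zeta]\psi$. Lemma A.1 and $\sup_{\Lambda_L(0)}|V|\le L$ give $\|\chi_x\psi\|\le L^ce^{-\mu\ell/4}[\psi]_{x,\ell}$. Since $\ell\ge L^\theta$, the claim follows. ∎

*Proof of Theorem 4.1.* Almost surely both lemmas hold with every site in the role of the origin. Fix such a realization.

*A chain of resonances.* Let $E\in I$, let $x$ be a site with $|x|=r$, and put $\ell=\lfloor r/3\rfloor$. Let $L_*\le\ell$ be larger than a random threshold, which does not depend on $E$ or $x$. Suppose that
$$\Lambda_L(0)\text{ is }(L,E)\text{-resonant for all }L_*\le L\le\ell,\quad\text{and }\Lambda_\ell(x)\text{ is }(2r,E)\text{-resonant}. \tag{4.2}$$
Choose resonant states $(\lambda_L,\rho_L)$ of the boxes $\Lambda_L(0)$, and a resonant state $(\lambda',\rho')$ of $\Lambda_\ell(x)$. Since $|\lambda_L-\lambda_{L+1}|\le(L+1)^{1-q}$, Lemma 4.2 gives
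$$\|\rho_\ell-\rho_{L_*}\|_C\le\sum_{L>L_*}L^{-d-2}\le L_*^{-d-1}\le\tfrac12\|\rho_{L_*}\|_C.$$
Since $|\lambda_\ell-\lambda'|\le(2r)^{1-q}$, it also gives $\|\rho_\ell-\rho'\|_C\le1/r$. The supports of $\rho_\ell$ and $\rho'$ are at least $r/4$ apart. Therefore
$$\tfrac14\|\rho_{L_*}\|_C^2\le\|\rho_\ell\|_C^2=\langle\rho_\ell,\rho'\rangle_C+\langle\rho_\ell,\rho_\ell-\rho'\rangle_C\le\overline C(r/4)+\frac1r. \tag{4.3}$$

*Proof of* (i). Let $\psi\neq0$ be a polynomially bounded solution of $H\psi=E\psi$ with $E\in I$. Choose the origin so that $\chi_0\psi\ne0$. By Lemma 4.3, there is a large $L_*$ such that $\Lambda_L(0)$ is $(L,E)$-resonant for all $L\ge L_*$.

By Lemma 4.2(a), the left side of (4.3) is at least $\frac14(2L_*+1)^{-2d}$. The right side tends to zero as $r\to\infty$. Hence $\Lambda_\ell(x)$ is not $(2r,E)$-resonant when $r$ is large. Lemma 4.3 and the polynomial bound now give $\|\chi_x\psi\|\le e^{-\mu r/16}$ for large $r$.

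In particular, $E$ is an eigenvalue. There are only countably many eigenvalues, so Proposition 2.1(c) shows that the spectrum in $I$ is only pure point.

*Proof of* (ii). We may take $y=0$. Let $L_*=\lceil(\log r)^2\rceil$. We claim that for large $r$ every eigenfunction with eigenvalue $E\in I$ satisfies
$$\min\{\|\chi_0\psi\|,\|\chi_x\psi\|\}\le e^{-\mu L_*/6}\,\|1_{\Lambda_{2r}(0)}\psi\|. \tag{4.4}$$
If (4.2) fails, this follows from Lemma 4.3.

If (4.2) holds, then (4.3) and (3.2) give $\|\rho_{L_*}\|_C\le L_*^{-1/4}$. Put $s=\lceil L_*^\theta\rceil$. If a box $\Lambda_s(z)\subset\Lambda_{L_*}(0)$ were $(L_*,E)$-resonant, Lemma 4.2 would give
$$(2s+1)^{-d}\le L_*^{-1/4}+L_*^{-d-2}.$$
This is false for large $r$, because $\theta d=\frac15$. So Lemma 4.3 applies to all these boxes. Iterating it $\lfloor L_*/s\rfloor$ times from the origin proves (4.4).

Expanding in an orthonormal eigenbasis of $\operatorname{Ran}1_I(H)$, we obtain for $|f|\le1$
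$$\|\chi_xf(H)1_I(H)\chi_0\|_1\le\sum_n\|\chi_x\psi_n\|\,\|\chi_0\psi_n\|\le e^{-\mu L_*/6}\,\|1_{\Lambda_{2r}(0)}1_I(H)\|_2^2.$$
By Proposition 2.1(b) and the Borel–Cantelli lemma, the last factor is at most $r^{d+2}$ for large $r$. ∎

## 5. Proof of the Main Theorem 2.3

### 5.1. Decay of the Fermi Projection

**Lemma 5.1.** *Let $I$ and $I'$ be as in Section 4. Then* (iii) *holds in $I$, uniformly in all $\sigma$ for which $I'\times\{\sigma\}$ consists of admissible pairs.*

*Proof.* Let $E\in I$ and let $r=|x-y|$ be large. Put $\ell=\lfloor\sqrt r\rfloor$, $\eta_0=e^{-\mu\ell}$ and $G(z)=(H-z)^{-1}$. If $\chi_x1_{\{E\}}(H)=0$, the spectral theorem gives
$$\|\chi_xP_E\chi_y\|\le\frac1{2\pi}\int_{\mathbb R}\|\chi_xG(E+\mathrm i\eta)\chi_y\|\,d\eta.$$
The left side is at most one, so we may discard events of probability $O(r^{-\infty})$. We treat $\eta>0$; negative $\eta$ are handled in the same way.

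*The range $\eta\le\eta_0$.* By Theorem 3.2 we may assume that $x$ is $(\mu,L,E)$-regular for all $L\ge\ell$. The choice $L=\lceil\mu^{-1}\log(1/\eta)\rceil$ gives
$$\|\chi_xG(E+\mathrm i\eta)\|\le1+e^{\sqrt L}\le\eta^{-1/2}.$$
This shows that $\chi_x1_{\{E\}}(H)=0$, and this range contributes at most $2\sqrt{\eta_0}$.

*The range $\eta_0<\eta\le r^{1/4}$.* Call $E'\in I'$ good if all sites of $\Lambda_r(x)$ are $(\mu,\ell,E')$-regular. Each $E'$ is good with probability $1-O(r^{-\infty})$. Let $E'$ be good and let $\psi=G(E'+\mathrm i\eta_0)\chi_yf$. Outside the cell of $y$ we have $(H-E')\psi=\mathrm i\eta_0\psi$. Hence
$$\|\chi_z\psi\|\le e^{-\mu\ell/2}[\psi]_{z,\ell}\qquad\text{for }|z-x|<r-\ell.$$
Iteration gives $\eta_0\|\chi_xG(E'+\mathrm i\eta_0)\chi_y\|\le e^{-\mu r/3}$.

The function $\log(\eta_0\|\chi_xG(\cdot)\chi_y\|)$ is subharmonic and non-positive above the line $\mathbb R+\mathrm i\eta_0$. Let $\omega$ be the harmonic measure of this half-plane at $E+\mathrm i\eta$, regarded as a measure on $\mathbb R$. Then $\omega(I')\ge cr^{-1/4}$. By the Markov inequality, the good energies carry at least half of $\omega(I')$ with probability $1-O(r^{-\infty})$. Therefore
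$$\mathbb E\|\chi_xG(E+\mathrm i\eta)\chi_y\|\le e^{\mu\ell-cr^{3/4}}+\eta^{-1}O(r^{-\infty}).$$
The integral over this range is $O(r^{-\infty})$.

*The range $\eta>r^{1/4}$.* We may assume $\sup_{\Lambda_r(x)}|V|\le r^{1/8}$. Let $\psi=G(E+\mathrm i\eta)\chi_yf$ and $|z-x|\le r-3$. Take a cut-off $\zeta$ which equals one on the cell of $z$ and is supported in $\Lambda_1(z)$. By Lemma A.1,
$$\|\chi_z\psi\|\le\eta^{-1}\|[H,\zeta]\psi\|\le\eta^{-1/2}[\psi]_{z,2}.$$
Iteration gives $\|\chi_xG(E+\mathrm i\eta)\chi_y\|\le\eta^{-r/4}$, and the integral is again $O(r^{-\infty})$. ∎

### 5.2. Choice of the Parameters

*Proof of Theorem 2.3.* We apply Theorem 3.2 as follows.

- For (a), take $J=(-\infty,-1]$ and $\sigma_1=\sigma$. Put $E_0=-2\max\{1,\kappa\sigma\}$.
- For (b), take $J=(-\infty,E_0/2]$ and $\sigma_1=1$.
- For (c), take a compact interval $J$ in the resolvent set of $H_0$ which contains $I$ in its interior, and $\sigma_1=1$.

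In (b) and (c), put $\sigma_0=\min\{1,\kappa^{-1}\inf_J\delta\}$. In each case, every compact interval in question lies in the interior of a compact interval $I'$ whose energies are admissible for all the values of $\sigma$ considered. Theorem 4.1 and Lemma 5.1 complete the proof. ∎

## 6. The Borderline Decay

*Proof of Theorem 2.4.* Let $g\ge0$ be a smooth even function supported in $\{|x|\le\frac12\}$, with $\|g\|=1$. Define
$$C(x)=\sum_{k\ge1}2^{-k}(g*g)(x/R_k),\qquad R_k=\exp(2^k).$$
This is a smooth covariance function with $C(0)=1$ and $0\le C(x)\le2/\log|x|$ for $|x|>1$.

For $f\in L^2$, the function $(g*f)(\cdot/R_k)$ has squared Cameron–Martin norm at most $2^k\|f\|^2$ for the $k$-th summand, and hence also for $C$. Let $f$ be a suitable multiple of the indicator function of $\{|x|\le2\}$, and let $k$ be minimal with $R_k\ge L+1$. We obtain a bounded function $h_L$ with
$$h_L=1\text{ on }\Lambda_L(0),\qquad\|h_L\|_{\rm CM}^2\le c\log L\qquad(L\ge2). \tag{6.1}$$

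Let $\mathsf N_\sigma(E)=\mathbb E\|P_E\chi_0\|_2^2$ be the integrated density of states. For $\sigma>0$ it is locally Lipschitz in $E$, because $C\ge0$ and $V$ is ergodic [FLM, Sect. 2.3].

Suppose, for a contradiction, that (iii) holds uniformly for $\sigma\in(0,\sigma_0]$ and $E\in[-3,-1]\cup\{B\}$.

*Step 1: at $\sigma=\sigma_0$, estimate* (iii) *holds uniformly for $E\in[-2,B]$.* By magnetic translation invariance it suffices to take $y=0$. Let $r=|x|$ be large, $p\ge1$, $\eta=r^{-4p}$ and $L=\lceil\eta^{-3}\rceil$. Let $\omega_E$ be the Cauchy distribution with centre $E$ and width $\eta$. Put
$$F_E(V)=\int P_{E'}\,\omega_E(dE')=\frac12-\frac1{2\pi}\int_\eta^\infty\big(G(E+\mathrm it)+G(E-\mathrm it)\big)\,dt.$$
As functions of $H$, the operators $P_E$ and $F_E$ differ by at most $\sqrt\eta$ outside $[E-\sqrt\eta,E+\sqrt\eta]$. The Lipschitz property of $\mathsf N_\sigma$ therefore gives
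$$\mathbb E\|(P_E-F_E(V))\chi_0\|\le c\eta^{1/4}. \tag{6.2}$$

Let $\widetilde V=V-\sigma^{-1}(E+2)h_L$, with operator $\widetilde H$ and resolvent $\widetilde G$. On $\Lambda_L(0)$ we have $\widetilde H+2=H-E$. Take a cut-off $\zeta$ which equals one on $\{|\cdot|\le L/2\}$, is supported in $\Lambda_{L-2}(0)$, and has first and second derivatives of order $1/L$. Then
$$\chi_x\big(\widetilde G(-2+\mathrm it)-G(E+\mathrm it)\big)\chi_0=\chi_xG(E+\mathrm it)\,[H,\zeta]\,\widetilde G(-2+\mathrm it)\chi_0.$$
By Lemma A.1, squared and summed over cells, the norm of this operator is at most $ct^{-2}L^{-1}(1+\sup_{\Lambda_L(0)}|V|)^{1/2}$. Integrating over $|t|\ge\eta$ and using (2.1), we get
$$\mathbb E\big\|\chi_x\big(F_E(V)-F_{-2}(\widetilde V)\big)\chi_0\big\|\le c\eta. \tag{6.3}$$

Next, $\|\chi_xF_{-2}(\widetilde V)\chi_0\|\le c\eta+X(\widetilde V)$, where
$$X(V)=\int_{-3}^{-1}\|\chi_xP_{E'}\chi_0\|\,\omega_{-2}(dE')\le1.$$
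By (G3), (6.1), the Schwarz inequality and our supposition,
$$\mathbb EX(\widetilde V)\le L^c\,(\mathbb EX(V))^{1/2}=O(r^{-\infty}).$$
Together with (6.2) and (6.3), this gives $\mathbb E\|\chi_xP_E\chi_0\|=O(r^{-p})$.

Hence (iii) holds uniformly on the polygonal path
$$(E,\sigma):\quad(-2,0)\to(-2,\sigma_0)\to(B,\sigma_0)\to(B,0).$$
The two end points cause no difficulty. At the first one $P_E=0$. At the last one $P_E$ projects onto the lowest Landau level, and its kernel has Gaussian decay.

*Step 2: continuity along the path.* Let $P_n$ and $P$ be the Fermi projections at points $(E_n,\sigma_n)\to(E,\sigma)$ of the path. The function $\mathsf N_\sigma$ is continuous at $E$, so almost surely $E$ is not an eigenvalue. The operators converge on a common core, and hence $P_n\to P$ strongly, almost surely.

By the Feynman–Kac–Itô formula, the Laplace transform of $d\mathsf N_\sigma$ is continuous in $\sigma\ge0$. Thus $\mathsf N_{\sigma_n}(E_n)\to\mathsf N_\sigma(E)$. Weak convergence and convergence of the norms now yield
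$$\mathbb E\|(P_n-P)\chi_0\|_2^2\to0. \tag{6.4}$$

For a random operator $Q$ put $\|Q\|_*=\sum_{z\in\mathbb Z^2}(1+|z|)\,(\mathbb E\|\chi_zQ\chi_0\|_3^3)^{1/3}$. The inequality $\|\cdot\|_3^3\le\|\cdot\|\,\|\cdot\|_2^2$, estimate (iii) and Proposition 2.1(b) show that the series for $\|P\|_*$ converges uniformly on the path. With (6.4) this gives $\|P_n-P\|_*\to0$.

*Step 3: the index.* Let $v$ be multiplication by $(x_1+\mathrm ix_2)/(x_1^2+x_2^2)^{1/2}$. Let $Q$ be covariant under magnetic translations. We have
$$\|\chi_{x+z}(Q-vQv^*)\chi_x\|_3\le c\,\frac{1+|z|}{1+|x|}\,\|\chi_{x+z}Q\chi_x\|_3.$$
For fixed $z$, these blocks have orthogonal domains and orthogonal ranges. Since $\sum_x(1+|x|)^{-3}<\infty$, we obtain, as in [AG],
$$\big(\mathbb E\|Q-vQv^*\|_3^3\big)^{1/3}\le c\,\|Q\|_*.$$
By Step 2, the quantity $\mathbb E\operatorname{tr}(P-vPv^*)^3$ is therefore continuous along the path.

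We use two results of [ASS]. If $\|P-vPv^*\|_3<\infty$, then $PvP$ is Fredholm on $\operatorname{Ran}P$, and its index equals $\operatorname{tr}(P-vPv^*)^3$ up to a fixed sign. For the lowest Landau level this index has modulus one.

Translating $v$ changes it by a bounded function vanishing at infinity. This changes $PvP$ by a compact operator, because every $\chi_xP$ is Hilbert–Schmidt. So the index is invariant under translations of $V$, and by ergodicity it is almost surely constant. Thus $\mathbb E\operatorname{tr}(P-vPv^*)^3$ is a continuous integer-valued function on the path. It vanishes at one end and has modulus one at the other, which is a contradiction. ∎

## Appendix: Three Deterministic Estimates

**Lemma A.1.** *Let $\zeta\in C^2(\mathbb R^d)$ have first and second derivatives bounded by $\tau$. For $\psi\in H^2_{\rm loc}$, $z\in\mathbb C$ and every site $y$,*
$$\|\chi_y[H,\zeta]\psi\|\le c_d\,\tau\Big(\big(1+(\operatorname{Re}z)_++\sigma\sup_{\Lambda_1(y)}|V|\big)^{1/2}[\psi]_{y,1}+[(H-z)\psi]_{y,1}\Big).$$

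*Proof.* We have $[H,\zeta]=\mathrm i\nabla\zeta\cdot(\mathrm i\nabla+a)-\frac12\Delta\zeta$. Let $\xi$ be a real cut-off which equals one on the cell of $y$ and is supported in $\Lambda_1(y)$. Integration by parts gives
$$\tfrac12\|(\mathrm i\nabla+a)\xi\psi\|^2=\operatorname{Re}\langle\xi^2\psi,(H-z)\psi\rangle+\tfrac12\|\psi\nabla\xi\|^2+\langle\xi\psi,(\operatorname{Re}z-U-\sigma V)\xi\psi\rangle.$$
This bounds $\|\chi_y(\mathrm i\nabla+a)\psi\|$ as required. ∎

**Lemma A.2 (Combes–Thomas estimate).** *In Cases A and B there are $c,\mu>0$ such that*
$$\|\chi_x(H_0+W-E)^{-1}\chi_y\|\le ce^{-4\mu|x-y|}$$
*for all $E\in J$ and all potentials with $|W|\le\delta(E)/2$.*

*Proof.* A Neumann series gives
$$\|(H_0+1)(H_0+W-E)^{-1}\|\le2\|(H_0+1)(H_0-E)^{-1}\|,$$
and the right side is bounded uniformly on $J$. For small $b\in\mathbb R^d$, conjugation by $e^{b\cdot x}$ changes $H_0$ by an operator of size $O(|b|)$ relative to $H_0+1$. So the conjugated resolvent stays uniformly bounded. ∎

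**Lemma A.3.** *Let $S\subset\mathbb R^d$ have finite volume, and let $\mathcal E>0$. Let $\mathcal F$ be a subspace of the form domain of $H_0$ on which $\langle\phi,H_0\phi\rangle\le\mathcal E\|\phi\|^2$ and $\|1_S\phi\|\ge\frac34\|\phi\|$. Then $\dim\mathcal F\le c_d|S|\,\mathcal E^{d/2}$.*

*Proof.* Put $t=1/(16\mathcal E)$. Since $(1-e^{-s})^2\le s$ for $s\ge0$, we have $\|(1-e^{-tH_0})\phi\|\le\frac14\|\phi\|$ on $\mathcal F$. Hence $\|1_Se^{-tH_0}\phi\|\ge\frac12\|\phi\|$. By the diamagnetic inequality,
$$\tfrac14\dim\mathcal F\le\|1_Se^{-tH_0}\|_2^2\le|S|\,(4\pi t)^{-d/2}.\qquad∎$$

## References

[AG] M. Aizenman, G. M. Graf, Localization bounds for an electron gas, *J. Phys. A* 31 (1998) 6783–6806.

[ASS] J. E. Avron, R. Seiler, B. Simon, Charge deficiency, charge transport and comparison of dimensions, *Commun. Math. Phys.* 159 (1994) 399–422.

[BE] P. Borwein, T. Erdélyi, *Polynomials and Polynomial Inequalities*, Springer, 1995.

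[BES] J. Bellissard, A. van Elst, H. Schulz-Baldes, The noncommutative geometry of the quantum Hall effect, *J. Math. Phys.* 35 (1994) 5373–5451.

[BLM] K. Broderix, H. Leschke, P. Müller, Continuous integral kernels for unbounded Schrödinger semigroups and their spectral projections, *J. Funct. Anal.* 212 (2004) 287–323.

[CH] J.-M. Combes, P. D. Hislop, Landau Hamiltonians with random potentials: localization and the density of states, *Commun. Math. Phys.* 177 (1996) 603–629.

[Ch] V. Chulaevsky, From fixed-energy MSA to dynamical localization: a continuing quest for elementary proofs, arXiv:1205.5763.

[DK] H. von Dreifus, A. Klein, Localization for random Schrödinger operators with correlated potentials, *Commun. Math. Phys.* 140 (1991) 133–147.

[FLM] W. Fischer, H. Leschke, P. Müller, Spectral localization by Gaussian random potentials in multi-dimensional continuous space, *J. Stat. Phys.* 101 (2000) 935–985; arXiv:math-ph/9912025.

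[FS] J. Fröhlich, T. Spencer, Absence of diffusion in the Anderson tight binding model for large disorder or low energy, *Commun. Math. Phys.* 88 (1983) 151–184.

[GKM] F. Germinet, A. Klein, B. Mandy, Delocalization for random Landau Hamiltonians with unbounded random variables, arXiv:0902.4300.

[GKS] F. Germinet, A. Klein, J. H. Schenker, Quantization of the Hall conductance and delocalization in ergodic Landau Hamiltonians, *Rev. Math. Phys.* 21 (2009) 1045–1080.

[K1] F. Klopp, Localization for some continuous random Schrödinger operators, *Commun. Math. Phys.* 167 (1995) 553–569.

[K2] F. Klopp, Decorrelation estimates for the eigenlevels of the discrete Anderson model in the localized regime, *Commun. Math. Phys.* 303 (2011) 233–260.

[KKS] A. Klein, A. Koines, M. Seifert, Generalized eigenfunctions for waves in inhomogeneous media, *J. Funct. Anal.* 190 (2002) 255–291.

[Li] M. A. Lifshits, *Gaussian Random Functions*, Kluwer, 1995.

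[LMW] H. Leschke, P. Müller, S. Warzel, A survey of rigorous results on random Schrödinger operators for amorphous solids, arXiv:cond-mat/0210708.

[MS] F. Martinelli, E. Scoppola, Remark on the absence of absolutely continuous spectrum for $d$-dimensional Schrödinger operators with random potential for large disorder or low energy, *Commun. Math. Phys.* 97 (1985) 465–471.

[Mu] S. Muirhead, A sprinkled decoupling inequality for Gaussian processes and applications, arXiv:2302.06309.

[MuS] S. Muirhead, F. Severo, Percolation of strongly correlated Gaussian fields I. Decay of subcritical connection probabilities, arXiv:2206.10723.

[Sz] A.-S. Sznitman, Decoupling inequalities and interlacement percolation on $G\times\mathbb Z$, *Invent. Math.* 187 (2012) 645–706.

[U] N. Ueki, Wegner estimates and localization for Gaussian random potentials, *Publ. Res. Inst. Math. Sci.* 40 (2004) 29–90.

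[W] W.-M. Wang, Microlocalization, percolation, and Anderson localization for the magnetic Schrödinger operator with a random potential, *J. Funct. Anal.* 146 (1997) 1–26.
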